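\documentclass[12pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}
\title{Stein Compacta and the Mergelyan Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$ be a smoothly bounded pseudoconvex domain whose weakly
pseudoconvex points lie in a Stein compact subset of the boundary.
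We prove that $A^\infty(D)$ is dense in $A(D)$, and that $D$ has the
Mergelyan property if $\overline D$ has a basis of Stein neighborhoods.
\end{abstract}
\maketitle

\section{Approximation on weakly pseudoconvex domains}
Throughout the paper $D=\{\rho<0\}$ is a bounded pseudoconvex domain in
$\C^n$, $n\ge 2$, with a $\cC^\infty$ defining function $\rho$ which is
constant outside a compact set. We write $W\subset bD$ for the compact set of
points at which the Levi form degenerates, $\cO(E)$ for the functions
holomorphic near a set $E$, and
\[
   A(D)=\cO(D)\cap\cC(\overline D),\qquad
   A^\infty(D)=\cO(D)\cap\cC^\infty(\overline D).
\]
The domain has the {\em Mergelyan property} if $\cO(\overline D)$ is uniformly
dense in $A(D)$. By a {\em Stein compactum} we mean a compact set with
arbitrarily small Stein neighborhoods. Our general references are
\cite{CS,Ho,Ra}.

\smallskip
{\em Question:}
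Is $A^\infty(D)$ dense in $A(D)$, and does $D$ have the Mergelyan property
as soon as $\overline D$ is a Stein compactum?
\smallskip

Both answers are positive under a hypothesis on $W$ which restricts neither
the dimension, nor the rank of the Levi form, nor the type of the boundary
points.

\begin{theorem}\label{main}
Assume that each connected component $Y$ of $W$ satisfies one of the
following conditions:
\begin{itemize}
\item[(a)] $Y$ is contained in a Stein compactum $S\subset bD$;
\item[(b)] there is a holomorphic vector field $X$ near $Y$ such that
$X\rho$ has no zeros on $Y$ and admits a continuous logarithm there.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(i)] $A^\infty(D)$ is dense in $A(D)$, and also in the Bergman space
$\cO(D)\cap L^p(D)$ for every $1\le p<\infty$.
\item[(ii)] If $\overline D$ is a Stein compactum, then $D$ has the Mergelyan
property.
\end{itemize}
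\end{theorem}

It is a long-standing conjecture that the Mergelyan property holds exactly
when $\overline D$ is a Stein compactum; see the surveys \cite{Le} and
\cite{FFW}. Theorem \ref{main} gives the sufficiency part for the above class
of domains. It falls short of the full conjecture: we do not know how to remove
the hypothesis on $W$, and we do not address necessity.

For $W=\emptyset$ the result is due to Henkin, Kerzman and Lieb (see
\cite{Ra}). Their method needs uniform estimates for $\dbar$, which fail on
weakly pseudoconvex domains by an example of Sibony \cite{Si}. The closest
earlier result is that of Forn\ae ss and Nagel \cite{FN} (see also Beatrous and
Range \cite{BR}), who assume a holomorphic vector field near $W$ with
$\re X\rho>0$. This is a special case of (b). Forstneri\v c and
Laurent-Thi\'ebaut \cite{FL} treated certain sets $W$ lying in Levi-flat
hypersurfaces. Condition (a) involves no vector field, and it does not
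refer to the way in which $bD$ passes through $S$.

\begin{example}
For the worm domains of Diederich and Forn\ae ss \cite{DF}, $W$ is an annulus
$\{(z,0)\in\C^2\colon 1\le |z|\le R\}$, so (a) holds. When $R$ is large the
Mergelyan property fails. Thus the additional hypothesis in (ii) cannot be
dropped.

Condition (b) holds if $D$ is simply connected and meets none of its complex
tangent hyperplanes. Indeed, $\sum_j(z_j-a_j)\rho_{z_j}(z)$ then has no zeros
for $(z,a)\in bD\times D$. Its winding number along a loop $z(t)$ is zero, as
one sees by deforming the constant loop $a$ into the loop obtained by pushing
$z(t)$ slightly along the inner normal. Hence
$X=\sum_j(z_j-a_j)\partial_{z_j}$ will do.
\end{example}

\begin{remark}
We shall include a given $f$ in a family of holomorphic functions $f_s$,
depending holomorphically on $s$ for $\re s>0$, such that $f_s\to f$ as
$s\downarrow0$ and $f_s$ is regular at the boundary when $\re s$ is large.
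The identity principle then yields the approximation. The function $f_s$ is a
fractional integral of $f$. It is obtained by expanding a symbol into
Riemann--Liouville integrals, as is done for microdifferential operators acting
on holomorphic functions (see Bony and Schapira \cite{BS}). A global symbol
comes from a $\dbar$-problem near the lift of $bD$ to the projectivized
cotangent bundle, a lift which was used by Webster \cite{We}. The main
geometric point is that it takes Stein compacta in $bD$ to sets with
suitable Stein neighborhoods.
\end{remark}

We use two consequences of Kohn's weighted estimates in the Sobolev spaces
$H^m(D)$, $m=0,1,2,\ldots$ (see \cite{Ko}, \cite{Ca} and \cite[\S6.1]{CS}):
\begin{itemize}
\item[(K1)] There is a bounded linear operator $G$ from the $\dbar$-closed
$(0,1)$-forms with $H^m(D)$ coefficients to $H^m(D)$ such that
$\dbar G\alpha=\alpha$.
\item[(K2)] $A^\infty(D)$ is dense in $\cO(D)\cap H^m(D)$.
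\end{itemize}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Write $\xi\cdot v=\sum\xi_jv_j$, $\sigma=(\rho_{z_1},\ldots,\rho_{z_n})$ and
$T_\delta=\{|\rho|<\delta\}$. Choose $\delta_0>0$ and a smooth compactly
supported map $\nu\colon\C^n\to\C^n$ with $\nu\cdot\sigma=1$ near
$\overline T_{\delta_0}$. For $z\in T_{\delta_0}$ and $\xi,e\in\C^n$ set
\[
  \tau=\nu(z)\cdot\xi,\qquad \Pi_z\xi=\xi-\tau\sigma(z),\qquad
  e'(z)=e-(\sigma(z)\cdot e)\nu(z).
\]
Then $\nu\cdot\Pi_z\xi=0$, $\sigma\cdot e'=0$ and
$e\cdot\Pi_z\xi=e'\cdot\xi$. On the complex manifold
\[
   Z=\{(z,[\xi])\in T_{\delta_0}\times\bP^{n-1}\colon \tau\ne0\}
\]
we consider the smooth map $\eta\colon Z\to\C^n$ and the $(0,1)$-form $\omega$
given by
\[
   \eta=\frac{\xi}{\tau}-\sigma(z)=\frac{\Pi_z\xi}{\tau},\qquad
   \omega=\frac{\dbar\nu\cdot\xi}{\nu\cdot\xi}.
\]
The map $\eta$ takes the fiber of $Z$ over $z$ biholomorphically onto a
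hyperplane. Locally $\omega=\dbar\log(\tau/\xi_j)$, so $\omega$ is
$\dbar$-closed. For $E\subset T_{\delta_0}$ let
$\wt E=\{(z,[\sigma(z)])\colon z\in E\}$, and let
$\Sigma=\{\rho=0,\ \eta=0\}$ be the lift of $bD$.
The proof rests on three lemmas.

\begin{lemma}\label{tube}
There is a $\delta>0$ such that for every Stein open set $U\subset T_\delta$
the set $\wt U$ has a Stein open neighborhood in $Z$.
\end{lemma}

\begin{proof}
Let $V$ be a vector of type $(1,0)$ at a point of $Z$, extended as a constant
field in local holomorphic product coordinates, and let $v\in\C^n$ be its
projection. Subscripts $V,\bar V,v,\bar v$ denote derivatives, and
$H(v,w)=\sum\rho_{z_j\bar z_k}v_j\bar w_k$. Since
$\nu_{\bar v}\cdot\sigma=-\nu\cdot\sigma_{\bar v}$, we have
\begin{equation}\label{dbareta}
\begin{split}
  \eta_{\bar V}&=-\sigma_{\bar v}
     -(\sigma+\eta)\bigl(\nu_{\bar v}\cdot(\sigma+\eta)\bigr)\\
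  &=-\mu+G_1\eta+G_2(\eta,\eta),
  \qquad \mu(z)=\Pi_z\sigma_{\bar v}(z).
\end{split}
\end{equation}
Here $G_1$ is complex linear, $G_2$ is symmetric and complex bilinear, and both
depend smoothly on $z$ and linearly on $\bar v$. For a constant vector $e$
we have $e\cdot\mu=H(e',v)$.

Suppose that $V$ is based over a point $z_0\in bD$ and that $v$ is a
{\em null vector} there: $\sigma\cdot v=0$ and $H(v,v)=0$. We claim that
\begin{equation}\label{mu}
     \mu(z_0)=0,\qquad \mu_v(z_0)=0.
\end{equation}
By pseudoconvexity $H(e,v)=0$ at $z_0$ whenever $\sigma\cdot e=0$. This is the
first equation. Differentiating $\nu\cdot\mu\equiv0$ now gives
$\nu\cdot\mu_v=0$ at $z_0$. It remains to pair $\mu_v$ with a vector $e$ such
that $\sigma(z_0)\cdot e=0$. At $z_0$ we have
\[
   (e')_v=(v')_e=-\rho_{ev}\,\nu,\qquad (v')_{\bar e}=-H(v,e)\,\nu=0,
\]
and therefore
\[
   e\cdot\mu_v=\rho_{ev\bar v}-\rho_{ev}H(\nu,v)=\bigl(H(v',v')\bigr)_e .
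\]
The function $H(v',v')$ is nonnegative on $bD$ and vanishes at $z_0$, so its
tangential derivatives vanish there. This proves (\ref{mu}). (The same
observation on the Levi form is used by Boas and Straube \cite{BoS}.)

Let $\varphi=K|z|^2$ with $K\ge1$, and put $u=e^\varphi|\eta|^2$ and
$\gamma=\eta_V+\varphi_v\eta$. Differentiation gives
\[
  e^{-\varphi}u_{V\bar V}=|\gamma|^2+|\eta_{\bar V}|^2+K|v|^2|\eta|^2
   +2\re\langle \eta_{V\bar V}+\varphi_v\eta_{\bar V},\eta\rangle .
\]
If $v$ is a null vector and $|\eta|\le r:=1/K$, then (\ref{dbareta}) and
(\ref{mu}) show that
\[
  \eta_{V\bar V}+\varphi_v\eta_{\bar V}
  =G_1\gamma+2G_2(\eta,\gamma)-\varphi_vG_2(\eta,\eta)+O(|\eta||v|^2).
\]
The norm of this vector is at most $C(|\gamma||v|+|\eta||v|^2)$, with $C$
independent of $K$. Fixing $K\ge 2C^2+2C$ we get
$u_{V\bar V}\ge\frac12|\gamma|^2$ for such $V$. If $v=0$ and $V\neq0$, then
$\gamma=\eta_V\ne0$.

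Choose $\kappa>0$ such that $\kappa|z|^2<r^2/6$ on $T_{\delta_0}$. On the
compact set $\{\rho=0,\ u\le r^2\}\subset Z$, the Levi form of $u+\kappa|z|^2$
is positive on all $V\ne0$ whose projection is a null vector. Among the vectors
with $\sigma\cdot v=0$, the Levi form of $\rho$ is nonnegative and vanishes
only when $v$ is null. By compactness there is an $a>0$ such that the Levi form
of $u+\kappa|z|^2+a\rho$ is positive on all $V\ne 0$ with $\sigma\cdot v=0$.
The Levi form of $\rho^2$ over $bD$ is $2|\sigma\cdot v|^2$. Hence, for
large $b$ and then for small $\delta>0$, the function
\[
    \Psi=u+\kappa|z|^2+a\rho+b\rho^2
\]
is strongly plurisubharmonic on $\{|\rho|<\delta,\ u<r^2\}$ and satisfies
$|\Psi-u|<r^2/3$ there.

Let $U\subset T_\delta$ be Stein, with a smooth plurisubharmonic exhaustion
function $\psi$. The open set
\[
   \Omega=\{(z,[\xi])\in Z\colon z\in U,\ u<r^2,\ \Psi<r^2/2\}
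\]
contains $\wt U$, and $u<5r^2/6$ on $\Omega$. It follows that
$\psi+(r^2/2-\Psi)^{-1}$ is a strongly plurisubharmonic exhaustion function of
$\Omega$. By Grauert's theorem \cite[Theorem 5.2.10]{Ho}, $\Omega$ is Stein.
\end{proof}

\begin{lemma}\label{phase}
There is a smooth function $h$ on $Z$ such that $\dbar h+\omega$ vanishes
identically near $\wt W$ and vanishes to infinite order along $\Sigma$.
\end{lemma}

\begin{proof}
Let $Y$ be a component of $W$. The equation $\dbar h=-\omega$ has a smooth
solution near $\wt Y$. In case (a) this follows from Lemma \ref{tube}, applied
to a Stein neighborhood $U\subset T_\delta$ of $S$, and from Cartan's
Theorem B. In case (b) we take $h=\log(X(z)\cdot\xi/\tau)$; the argument of the
logarithm equals $X\rho$ on $\wt Y$.

Every neighborhood of $Y$ in $W$ contains an open and closed subset of $W$
which contains $Y$. Hence $W$ is a finite disjoint union of compact sets, near
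whose lifts the equation is solvable. Using cutoff functions we obtain
$h_0\in\cC^\infty(Z)$ with $\dbar h_0=-\omega$ on an open set
$\Omega_0\supset\wt W$.

If the complex line spanned by $V$ is tangent to $\Sigma$, then
$\sigma\cdot v=0$ and $\eta_V=\eta_{\bar V}=0$. By (\ref{dbareta}), $v$ is a
null vector. Outside $\wt W$ this forces $v=0$, and then $V=0$. So
$\Sigma\setminus\wt W$ is totally real, of the maximal dimension $2n-1$.

Cover $\Sigma\setminus\Omega_0$ by finitely many open sets
$\Omega_i\subset Z\setminus\wt W$, $i\ge1$, on which $\omega=-\dbar h_i$.
Choose $\phi_i\in\cC^\infty_0(\Sigma\cap\Omega_i)$ whose sum is $1$ on a
neighborhood of $\Sigma\setminus\Omega_0$ in $\Sigma$. By total reality we
can extend $\phi_i$ to a function in $\cC_0^\infty(\Omega_i)$ such that
$\dbar\phi_i$ is flat along $\Sigma$ (see \cite{NW}). As the dimension is
maximal, $\phi_0=1-\sum_{i\ge1}\phi_i$ is then flat at the points of
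$\Sigma\setminus\Omega_0$. The function $h=h_0+\sum_{i\ge1}\phi_i(h_i-h_0)$
satisfies
\[
   \dbar h+\omega=\phi_0(\dbar h_0+\omega)+\sum_{i\ge1}(h_i-h_0)\dbar\phi_i ,
\]
and the lemma follows.
\end{proof}

We turn to the fractional integrals. Taylor's formula gives
\begin{equation}\label{Taylor}
  \rho(z-t\nu(z)+w)\le\rho(z)-2t+2|\sigma(z)\cdot w|+C_0(t^2+|w|^2)
\end{equation}
for $z\in T_{\delta_0}$. Fix a small $\delta<\delta_0$, write $T=T_\delta$, and
choose $c>0$ with $2c+C_0c^2\le\frac12$. Let $t_0>0$ be small, and let $\chi$
be a smooth function with values in $[0,1]$ which equals $1$ on $[0,t_0/2]$ and
$0$ on $[t_0,\infty)$.

Let $P(z,\xi)$ be a polynomial in $\xi$ with smooth coefficients, and let
$\|P\|$ be the sum of their moduli. For a holomorphic function $f$ and for
$\re s>0$ put
\begin{align*}
  (Pf)_t(z)&=P(z,\partial_\zeta)f(\zeta)\big|_{\zeta=z-t\nu(z)},\\
  I_s[P]f&=\frac1{\Gamma(s)}\int_0^{t_0}\chi(t)\,t^{s-1}(Pf)_t\,dt,\\
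  R_s[P]f&=\frac1{\Gamma(s+1)}\int_0^{t_0}\chi'(t)\,t^{s}(Pf)_t\,dt .
\end{align*}
We have $(\tau Pf)_t=-\frac{d}{dt}(Pf)_t$. Integration by parts and
differentiation under the integral give, with
$\dbar_j=\partial/\partial\bar z_j$,
\begin{equation}\label{rules}
\begin{split}
  I_{s+1}[\tau P]&=I_s[P]+R_s[P],\\
  \dbar_jI_s[P]&=I_s[\dbar_jP]-s\,I_{s+1}[(\dbar_j\tau)P].
\end{split}
\end{equation}
Apart from the term $R_s$, these are the rules obeyed by the symbols
$\tau^{-s}P$. We call $P$ {\em tangential of degree $k$} if it is homogeneous
of degree $k$ and $P(z,\xi)=P(z,\Pi_z\xi)$.

Let $\cE$ be $\cC(\overline D)$ or $L^p(D)$, and fix $f\in\cO(D)\cap\cE$.

\begin{lemma}\label{estimates}
Let $P$ be tangential of degree $k$, and let $0<t\le t_0$.
\begin{itemize}
\item[(1)] The $\cE$-norm of $(Pf)_t$ over $D\cap T$ is at most
$C_k\,t^{-k/2}\|f\|_\cE\sup_T\|P\|$.
\item[(2)] If the coefficients of $P$ are $O(|\rho|^q)$ for an integer $q\ge0$,
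then on $D\cap T$ the derivatives of $(Pf)_t$ of order at most $l$ are
$O(d^{\,q-2n-k/2-l})$, where $d=t+|\rho(z)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be the standard basis, and let
$P=\sum c_\alpha(z)\xi^\alpha$. Since $P$ is tangential,
\begin{equation}\label{Cauchy}
  (Pf)_t(z)=\sum_{|\alpha|=k}c_\alpha(z)\,
  \partial_y^\alpha f\Bigl(z-t\nu(z)+\sum_j y_je_j'(z)\Bigr)\Big|_{y=0}.
\end{equation}
Apply Cauchy's formula on the torus $|y_j|=c_1\sqrt t$, where $c_1>0$ is so
small that $|\sum y_je_j'|\le c\sqrt t$. For fixed $t$ and $y$, the argument of
$f$ is a map of $z$ which sends $\overline D\cap \overline T$ into $D$ by
(\ref{Taylor}). It is also $\cC^1$-close to the identity on $\C^n$ because
$t_0$ is small. This proves (1).

The mean value inequality gives $|f|\le C|\rho|^{-2n}$. By (\ref{Taylor}) we
have $\rho(z-t\nu+w)\le-d/2$ when $|\sigma\cdot w|\le cd$ and
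$|w|\le c\sqrt d$. Hence a derivative of $f$ at $z-t\nu(z)$, taken $k$ times
along vectors $e_j'(z)$ and $l$ times along arbitrary bounded vectors, is
$O(d^{-2n-k/2-l})$. A derivative of (\ref{Cauchy}) in $z$ or $\bar z$ falls on
a coefficient, on one of the directions, or on the point $z-t\nu(z)$. In each
case it costs at most a factor $d^{-1}$ in the estimate. This proves (2).
\end{proof}

We now construct the family $f_s$. With $h$ as in Lemma \ref{phase}, put
\begin{equation}\label{Pk}
   P_k(z,\xi)=\frac1{k!}\,\frac{\partial^k}{\partial\lambda^k}
   \Big|_{\lambda=0}\exp\bigl(-s\,h(z,[\sigma(z)+\lambda\Pi_z\xi])\bigr),
\end{equation}
where $\partial/\partial\lambda$ is the complex derivative. The polynomial
$P_k$ is tangential of degree $k$ and entire in $s$. At $s=0$ we have $P_0=1$
and $P_k=0$ for $k\ge1$. Set
\[
   F_s^N=\sum_{k=0}^N I_{s+k}[P_k],\qquad
   a_s^N=\sum_{k=0}^N\tau^{-s-k}P_k\quad(\re\tau>0).
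\]
The measures $\Gamma(s)^{-1}\chi(t)t^{s-1}dt$ tend to the unit mass at $0$ as
$s\downarrow0$, and $f(z-t\nu(z))\to f(z)$ in the $\cE$-norm over $D\cap T$ as
$t\to0$. By Lemma \ref{estimates} (1), $F_s^Nf$ depends holomorphically on $s$
in this norm for $\re s>0$, and it tends to $f$ as $s\downarrow0$.

Substituting $\xi=\Pi_z\xi+\tau\sigma$, we see that each of $\dbar_jP_k$ and
$(\dbar_j\tau)P_k$ is a tangential polynomial plus $\tau$ times a tangential
polynomial. Thus (\ref{rules}) yields
\begin{equation}\label{dbarF}
   \dbar_jF_s^N=\sum_{k=0}^{N+1}I_{s+k}[Q_k]+\sum_{k=0}^NR_{s+k}[B_k],
\end{equation}
where $Q_k$ and $B_k$ are tangential of degree $k$, entire in $s$, and
\begin{equation}\label{symbol}
   \sum_{k=0}^{N+1}\tau^{-s-k}Q_k=\dbar_ja_s^N .
\end{equation}
(They also depend on $j$, but not on $N$ when $k<N$.)

Consider the function $a_s=\tau^{-s}e^{-sh}$. Its $\dbar$-derivative in the
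variables $(z,\xi)$ is $-s\,a_s(\omega+\dbar h)$, which is flat along the
submanifold $\{\rho=0,\ \eta=0\}$. Therefore, in the Taylor expansion of
$e^{-sh}$ with respect to $\eta$ at $\eta=0$, the terms containing $\bar\eta$
have coefficients which are flat on $bD$. The remaining terms are
$P_k(z,\eta)=\tau^{-k}P_k(z,\xi)$. It follows that $a_s-a_s^N$ vanishes to
order $N+1$ along this submanifold, and so $\dbar_ja_s^N$ vanishes to order
$N$ there. Taking $\xi=\sigma+\eta$ in (\ref{symbol}) we get
$\sum_k Q_k(z,\eta)=O((|\rho|+|\eta|)^N)$. Cauchy's inequalities on
$|\eta|=|\rho|$ now give
\begin{equation}\label{Qk}
    \|Q_k\|=O(|\rho|^{N-k}),\qquad 0\le k\le N .
\end{equation}

Fix $m=n+1$, so that $H^m(D)\subset\cC(\overline D)$, and let $N=2(2n+m+2)$.
By (\ref{Qk}) and Lemma \ref{estimates} (2), the derivatives of order at most
$m+1$ of $t^k(Q_kf)_t$ are $O(1)$ for $k=0$ and $O(t)$ for $1\le k\le N+1$.
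The terms $R_{s+k}[B_k]f$ involve only values of $f$ on a compact subset of
$D$. Hence the derivatives of $\dbar F_s^Nf$ of order at most $m+1$ are bounded
on $D\cap T$. The bounds are locally uniform for $\re s>0$, and uniform for
$0<s\le1$.

Choose $\theta\in\cC_0^\infty(T)$ with $0\le\theta\le 1$ and $\theta=1$ near
$bD$, and put
\[
    g_s=\theta F_s^Nf+(1-\theta)f,\qquad f_s=g_s-G(\dbar g_s),
\]
with $G$ as in (K1). On $D\cap\operatorname{supp}\dbar\theta$ the number $d$ is
bounded away from zero, so the bounds just obtained also hold for $\dbar g_s$
on $D$. Thus $\dbar g_s$ is a holomorphic function of $s$ with values in
$H^m(D)$. As $s\downarrow0$ it stays bounded in $H^{m+1}(D)$ and tends to
$\dbar f=0$ as a distribution; by Rellich's lemma it tends to $0$ in $H^m(D)$.
Consequently $s\mapsto f_s$ is a holomorphic map from $\{\re s>0\}$ to
$\cO(D)\cap\cE$, and $f_s\to f$ in $\cE$ as $s\downarrow0$. If $\re s>2n+m$,
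then Lemma \ref{estimates} (2) with $q=0$ shows that $g_s$, and hence $f_s$,
belongs to $H^m(D)$.

Let $\Lambda$ be a continuous linear functional on $\cE$ which annihilates
$A^\infty(D)$. By (K2) we have $\Lambda(f_s)=0$ for $\re s>2n+m$, and
by the identity principle this holds whenever $\re s>0$. Letting
$s\downarrow0$ gives $\Lambda(f)=0$. Part (i) now follows from the Hahn--Banach
theorem.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, every bounded holomorphic function
$f$ on $D$ is a locally uniform limit of functions $f_j\in A^\infty(D)$ with
$\sup_D|f_j|\le\sup_D|f|$.
\end{corollary}

\begin{proof}
Carry out the above construction with $\cE=L^1(D)$. Then $f_s\to f$ locally
uniformly and $f_s-g_s\to0$ in $\cC(\overline D)$. The functions $(P_kf)_t$ are
continuous up to $bD$ and bounded by $C_kt^{-k/2}\|P_k\|\sup_D|f|$. Hence
$f_s\in A(D)$ and $\limsup_{s\downarrow0}\sup_D|f_s|\le\sup_D|f|$. It remains
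to apply Theorem \ref{main} (i) to $f_s$ and to multiply by constants tending
to $1$.
\end{proof}

\section{The Mergelyan property of certain pseudoconvex domains}
The classical results of Henkin, Kerzman, Grauert and Lieb may be summarized as
follows (see \cite[Chapters V and VII]{Ra}).

\begin{theorem}\label{HKL}
A bounded strongly pseudoconvex domain $D'\subset\C^n$ with smooth boundary has
the Mergelyan property. Moreover, there is a constant $C$ such that for every
$\dbar$-closed $(0,1)$-form $\alpha$ on $D'$ which is continuous on
$\overline{D'}$, the equation $\dbar u=\alpha$ has a solution
$u\in\cC(\overline{D'})$ with $\sup|u|\le C\sup|\alpha|$.
\end{theorem}

In this section $\overline D$ is assumed to be a Stein compactum. The next two
lemmas reduce the approximation problem to a neighborhood of $W$. Such a
localization goes back to \cite{FN} and \cite{BR}; we include the short proofs.

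\begin{lemma}\label{bump}
For every open set $V\supset W$ there is a bounded strongly pseudoconvex domain
$D^+$ with smooth boundary such that $D\cup W\subset D^+$ and
$D^+\setminus D\Subset V$.
\end{lemma}

\begin{proof}
Choose $\theta\in\cC^\infty_0(V)$ with $0\le\theta\le1$ and $\theta=1$ near
$W$. For small $\epsilon>0$ the hypersurface $\{\rho=\epsilon\theta\}$ is
smooth, and it is strongly pseudoconvex where $\theta\le\frac12$. Choose a
Stein neighborhood $\Omega\subset\{\rho<\epsilon/2\}$ of $\overline D$ with a
smooth strongly plurisubharmonic exhaustion function $\psi$. By Sard's theorem
there is a regular value $a>\max_{\overline D}\psi$ such that $\{\psi=a\}$ is
transverse to $\{\rho=\epsilon\theta\}$. Both faces of the set
$\{\psi<a,\ \rho<\epsilon\theta\}$ are strongly pseudoconvex, and their
intersection is disjoint from $\overline D$. Round off this corner by a
regularized maximum and take the component containing $D$.
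\end{proof}

\begin{lemma}\label{local}
Let $f\in A(D)$, and let $L$ be a compact neighborhood of $W$. If $f$ is a
uniform limit on $L\cap\overline D$ of functions in $\cO(L\cap\overline D)$,
then it is a uniform limit on $\overline D$ of functions in $\cO(\overline D)$.
\end{lemma}

\begin{proof}
Choose a smooth function $\theta$, supported in the interior of $L$ and equal
to $1$ on an open set $V\supset W$, and let $D^+$ be given by Lemma
\ref{bump}. Let $g\in\cO(L\cap\overline D)$ satisfy $|g-f|<\epsilon$ on
$L\cap\overline D$. The form $(g-f)\dbar\theta$ extends by zero to a
$\dbar$-closed form on $D^+$ which is continuous on $\overline{D^+}$. By
Theorem \ref{HKL} it equals $\dbar u$, where $u$ is continuous on
$\overline{D^+}$ and $|u|\le C\epsilon$, with $C$ independent of $g$.

The function $f+\theta(g-f)-u\in A(D)$ is within $O(\epsilon)$ of $f$, and
$g-u$ extends it holomorphically to a neighborhood of $W$. A second application
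of Lemma \ref{bump} shows that it belongs to $A(D')$ for a smoothly bounded
strongly pseudoconvex domain $D'\supset D$. We conclude by Theorem \ref{HKL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
First note that $\cO(\overline D)$ is dense in $\cO(D)\cap L^2(D)$. By (K2) it
suffices to approximate $g\in A^\infty(D)$. Extend $g$ smoothly to $\C^n$. The
$L^2$ norm of $\dbar g$ on a Stein neighborhood of $\overline D$ tends to zero
as the neighborhood shrinks, so H\"ormander's $L^2$ estimate gives the required
correction.

To pass from the $L^2$ norm to the uniform norm near $W$ we let $N\to\infty$ in
the construction of the previous section. By Lemma \ref{phase} there are an
open set $U$, with $W\subset U\Subset T$, and a number $r>0$ such that
$\dbar h=-\omega$ near $\{z\in\overline U,\ |\eta|\le r\}$. The function $a_s$
is holomorphic there. Hence $\dbar_ja_s^N=O(|\eta|^N)$ over $U$, and
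(\ref{symbol}) gives
\begin{equation}\label{exact}
     Q_k=0 \ \hbox{ on } U,\qquad k<N.
\end{equation}

For $z\in U$ the $P_k$ are the homogeneous Taylor components of the function
$\xi\mapsto\exp(-sh(z,[\sigma+\Pi_z\xi]))$, which is holomorphic on a fixed
polydisc. By Cauchy's inequalities for this function and its first derivatives
in $z$ and $\bar z$, we have on $U$, for all $N$,
\begin{equation}\label{geometric}
    \|P_k\|+\|Q_k\|+\|B_k\|\le C(s)\,C_1^k .
\end{equation}
Here $C_1$ is independent of $s$ and $t_0$, and $C(s)$ is locally bounded on
$\C$. All $B_k$, and all $P_k$ with $k\ge1$, vanish at $s=0$.

By (\ref{Taylor}) the set
\[
   \Delta(z,t)=\{z-t\nu(z)+w\colon \sigma(z)\cdot w=0,\ |w|\le c\sqrt t\,\}
\]
lies in $\{\rho\le\rho(z)-t\}$. Formula (\ref{Cauchy}) shows that for $P$
tangential of degree $k$ we have
\begin{equation}\label{factorial}
    t^k|(Pf)_t(z)|\le k!\,\|P\|\,(\sqrt t/c_1)^k\max_{\Delta(z,t)}|f| .
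\end{equation}
Also, $k!/|\Gamma(s+k)|=O(k)$ for $k\ge1$, uniformly on bounded subsets of
$\{\re s\ge0\}$. We now take $t_0$ so small that $C_1\sqrt{t_0}\le c_1/2$, and
then shrink $U$ so that $U\subset T_{t_0/4}$. By (\ref{geometric}) and
(\ref{factorial}) the series
\[
   F_sf=\sum_{k=0}^\infty I_{s+k}[P_k]f,\qquad
   \beta_sf=\sum_{j=1}^n\sum_{k=0}^\infty R_{s+k}[B_k^{(j)}]f\;d\bar z_j
\]
converge geometrically. Here $B_k^{(j)}$ is the polynomial $B_k$ of
(\ref{dbarF}) for any $N>k$. They have the following properties.

\begin{itemize}
\item[(1)] For $f\in\cO(D)$ the form $\beta_sf$ is defined, bounded and
continuous on all of $U$, since it involves only values of $f$ on
$\{\rho\le-t_0/4\}$. In the uniform norm it is holomorphic in $s$, tends to $0$
as $s\downarrow0$, and is $O(\|f\|_{L^2(D)})$ for fixed $s$.
\item[(2)] For $f\in A(D)$ the function $F_sf$ is bounded and continuous on
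$U\cap\overline D$. In the uniform norm it is holomorphic in $s$ for
$\re s>0$, and it tends to $f$ as $s\downarrow 0$.
\item[(3)] If $\re s>n$, then $\sup_{U\cap D}|F_sf|=O(\|f\|_{L^2(D)})$.
Indeed, $|f|\le Ct^{-n}\|f\|_{L^2(D)}$ on $\Delta(z,t)$ for
$z\in U\cap\overline D$.
\item[(4)] If $f$ is holomorphic on $\{\rho<\epsilon\}$, where
$0\le\epsilon\le\infty$, then $F_sf$ is defined on $U\cap\{\rho<\epsilon\}$ and
$\dbar F_sf=\beta_sf$ there. This follows from (\ref{dbarF}) and
(\ref{exact}), because the terms with $Q_N$ and $Q_{N+1}$ tend to zero locally
uniformly as $N\to\infty$.
\end{itemize}

We claim that $\beta_sf$ is $\dbar$-closed on all of $U$ for every
$f\in\cO(D)$. For polynomials this follows from (4). In general, the values of
$\beta_sf$ near a point $z\in U$ depend continuously on the restriction of $f$
to a small neighborhood of the set $\bigcup_{t_0/2\le t\le t_0}\Delta(z,t)$.
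This is a compact subset of $D$, and it is convex since $\sqrt t$ is concave.
Near it $f$ is a uniform limit of polynomials, and the claim follows.

Choose $\theta\in\cC_0^\infty(U)$ with $\theta=1$ on an open set $V\supset W$.
Let $D^+$ be given by Lemma \ref{bump}, and let $L\subset D^+\cap V$ be a
compact neighborhood of $W$. For $f\in A(D)$ the form
\[
     \alpha_s=\theta\,\beta_sf+(F_sf)\,\dbar\theta
\]
is well defined and bounded on $D^+$. It equals $\dbar(\theta F_sf)$ on $D$ and
$\beta_sf$ on $D^+\cap V$, so it is $\dbar$-closed. Let $v_s$ be the solution
of $\dbar v_s=\alpha_s$ with minimal norm in $L^2(D^+)$. It depends linearly on
$\alpha_s$. By H\"ormander's estimate and interior regularity, $v_s$ is
continuous and $\sup_L|v_s|\le C\sup_{D^+}|\alpha_s|$. Put
\[
      \Phi_sf=F_sf-v_s\in\cC(L\cap\overline D),
\]
and let $\cH$ be the closure of $\cO(L\cap\overline D)$ in
$\cC(L\cap\overline D)$.

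If $f\in\cO(\overline D)$, then (4) shows that
$\Phi_sf\in\cO(L\cap\overline D)$. If $\re s>n$, then the linear operator
$\Phi_s$ is continuous with respect to the $L^2(D)$ norm, by (1) and (3). In
view of the density noted at the beginning of the proof, $\Phi_sf\in\cH$ for
all $f\in A(D)$ and $\re s>n$. By (1) and (2) the map $s\mapsto\Phi_sf$ is
holomorphic on $\{\re s>0\}$. The identity principle in the quotient space
$\cC(L\cap\overline D)/\cH$ shows that $\Phi_sf\in\cH$ on this whole
half-plane.

Finally let $s\downarrow0$. Then $\alpha_s\to f\,\dbar\theta$ uniformly, so
$\Phi_sf\to f-v_0$, where $\dbar v_0=f\,\dbar\theta$ on $D^+$. The function
$v_0$ is holomorphic on $D^+\cap V\supset L$. Hence $f\in\cH$, and Lemma
\ref{local} completes the proof.
\end{proof}

We close with a situation in which condition (a) is easy to verify.

\begin{corollary}
Let $\overline D$ be a Stein compactum, and let $g$ be a holomorphic map from a
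neighborhood of $\overline D$ to $\C^q$. If there is a Stein compactum
$M\subset\C^q$ such that $g(W)\subset M$ and $g(D)\cap M=\emptyset$, then $D$
has the Mergelyan property.
\end{corollary}

\begin{proof}
The set $S=\overline D\cap g^{-1}(M)$ lies in $bD$ and contains $W$. As
$\Omega$ and $\Omega'$ run through the small Stein neighborhoods of
$\overline D$ and $M$, the sets $\Omega\cap g^{-1}(\Omega')$ form a basis of
Stein neighborhoods of $S$. Now apply Theorem \ref{main} (ii).
\end{proof}

\begin{remark}
The case $M=\{0\}$ covers the domains for which $W$ lies in a complex
subvariety, arbitrarily singular, of a neighborhood of $\overline D$ which does
not meet $D$. Taking $M\subset\R^q$, we may allow a family of such subvarieties
with real parameters.

Conditions (a) and (b) were used only to solve the single equation
$\dbar h=-\omega$ near $\wt W$. Theorem \ref{main} therefore holds whenever
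this can be done, in particular whenever $\wt W$ has one Stein neighborhood in
$Z$.
\end{remark}

\end{document}
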